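\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\title{Most contracted distances in optimal Euclidean embeddings of distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph with diameter $d$, valency $k$
and second largest eigenvalue $\theta_1$.
Kurihara expressed the least Euclidean distortion of $\Gamma$ as a
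maximum over the distances $d/2<i\le d$.
Cioab\u{a}, Gupta, Ihringer, and Kurihara conjectured that the maximum
occurs at $d-1$ or $d$.
We prove that it always occurs at $d-O(\log d)$, and we locate it up to
an absolute additive constant.
Apart from explicit families, the distortion is therefore asymptotic to
$d\sqrt{1-\theta_1/k}$.
We also prove the conjectured formula for all graphs with $d\le6$, and
for graphs of large diameter whose last distance layer is not very small.
In particular, Vallentin's original formula holds in diameter three.
\end{abstract}

\section{Introduction}

We study the distance at which an optimal Euclidean embedding of a
distance-regular graph contracts most. We determine this distance up to
a bounded error, and we obtain an asymptotic formula for the least
distortion.

The distortion of an injective map from a graph to a Euclidean space is
the product of its Lipschitz constant and that of its inverse.
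The least possible value is denoted by $c_2(\Gamma)$.
Enflo~\cite{Enflo} computed it for cubes, and Linial and
Magen~\cite{LM} for even cycles and their products.
Vallentin~\cite{Vallentin} found a spectral lower bound for
distance-regular graphs and conjectured that it is exact.
Cioab\u{a}, Gupta, Ihringer, and Kurihara~\cite{CGIK} gave antipodal
counterexamples of diameter four and more.

Let $\Gamma$ be distance-regular with diameter $d$, eigenvalues
$k=\theta_0>\cdots>\theta_d$ and cosine sequences $u_i(\theta_j)$. Put
\[
  S_i(\theta_j)=\frac{1-u_i(\theta_j)}{1-u_1(\theta_j)}
  \qquad(1\le i,j\le d).
\]
Kurihara~\cite{Kurihara} proved that $S_i(\theta_j)\le S_i(\theta_1)$,
and deduced that
\begin{equation}
\label{eq:K}
  c_2(\Gamma)^2=\max_{1\le i\le d}\frac{i^2}{S_i(\theta_1)}.
\end{equation}
We call $i$ a \emph{critical distance} if it attains this maximum.
The results of~\cite{CGIK,Kurihara} give a critical distance greater
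than $d/2$. Conjecture~1.6 in~\cite{CGIK} says that $d-1$ or $d$ is
critical, and that $d$ is critical unless $\Gamma$ is antipodal.
Its first assertion is proved in~\cite{CGIK} for $d\le4$, and the
conjecture is checked there for several families.
It is left open in~\cite{Kurihara}.

Let $\F$ consist of the following graphs:
\begin{itemize}[nosep]
\item polygons, Hamming graphs, Doob graphs, Johnson graphs, halved cubes
and doubled Odd graphs;
\item the antipodal quotients of cubes, of $J(2D,D)$, of halved
$2D$-cubes and of doubled Odd graphs (the last are the Odd graphs).
\end{itemize}
Define
\[
  \ell=\max\{h: u_h(\theta_1)\ge-1/d\}.
\]
Our main result is the following.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property.
Let $\Gamma$ be a distance-regular graph of diameter $d\ge2$, and let
$i$ be a critical distance.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
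\item If $\Gamma\in\F$, then $i=d$.
\item If $\Gamma\notin\F$, then $S_h(\theta_j)\le C$ for all $h,j$, and
\[
  d-C\log d\le\ell\le d,\qquad |i-\ell|\le C.
\]
Moreover, $i\ge\ell$ if $d\ge C$.
\end{enumerate}
In particular, every critical distance is $d-O(\log d)$.
\end{theorem}

Thus the $\lceil d/2\rceil$ candidates in~\cite{Kurihara} can be replaced
by boundedly many. We do not compute $C$.
For small diameter, a separate argument gives an exact result.

\begin{theorem}
\label{thm:small}
If $d\le6$, then every critical distance is greater than $2d/3$.
Hence the first assertion of Conjecture~1.6 in~\cite{CGIK} holds for
$d\le6$, and the whole conjecture holds for $d=3$.
\end{theorem}

For $d=3$, this proves Vallentin's original formula, which fails for
$d=4$.

Both theorems are proved in Section~\ref{sec:proof}.
The cosines for $\theta_1$ decay geometrically from both ends of the
sequence, with ratio at most $\theta_1/k$.
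To use this, we show in Section~\ref{sec:gap} that $\theta_1/k$ is
bounded away from one outside $\F$.
For all distance-regular graphs, Pyber and Skresanov~\cite{PS} proved
that $1-\theta_1/k\ge1/(8d^2)$.
Our use of root vectors follows the classification by Terwilliger and
Neumaier of graphs with $\theta_1=b_1-1$; see
\cite[Theorem~4.4.11]{BCN}.
The passage from an approximate eigenvalue condition to local graphs
with least eigenvalue at least $-2$ is due to Kivva~\cite{Kivva}, who
treated geometric graphs.

Theorem~\ref{thm:main} has two consequences for the distortion.
The implied constants are absolute.

\begin{corollary}
\label{cor:value}
Let $d\ge2$. If $\Gamma$ is a polygon, then $c_2(\Gamma)<\pi/2$.
If $\Gamma$ is any other member of $\F$, then
$d-1<c_2(\Gamma)^2\le2d$.
If $\Gamma\notin\F$, then $c_2(\Gamma)$ has order $d$, and
\[
  c_2(\Gamma)=(\ell+O(1))\sqrt{1-\theta_1/k}
  =(d+O(\log d))\sqrt{1-\theta_1/k}.
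\]
\end{corollary}

\begin{corollary}
\label{cor:exact}
There is an absolute constant $C'$ such that the following hold for
$d\ge C'$. Here $k_d$ is the number of vertices at distance $d$ from a
vertex.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $u_{d-1}(\theta_1)\ge-1/d$ or $\theta_1\le k/d$, then every
critical distance is $d-1$ or $d$.
\item If $u_d(\theta_1)\ge-1/d$ or $k_d\ge k^{C'\log d}$, then
$c_2(\Gamma)^2=d^2/S_d(\theta_1)$.
\end{enumerate}
\end{corollary}

We do not prove Conjecture~1.6 in full.
Remark~\ref{rem:limit} describes the remaining difficulty.

\section{Preliminaries}
\label{sec:prelim}

Our notation is that of~\cite{BCN,VDKT}.
Thus $\Gamma$ has vertex set $X$, distance $\partial$, layers
$\Gamma_i(x)$ of size $k_i$, and intersection numbers
$a_i,b_i,c_i,p_{ij}^h$.
The $b_i$ are nonincreasing, the $c_i$ are nondecreasing, and
$c_j\le b_i$ for $i+j\le d$.
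The \emph{local graph} at $x$ is the graph induced on $\Gamma_1(x)$.

Assume that $d\ge2$, so that $\theta_1\ge0$. Put
\[
  u_i=u_i(\theta_1),\qquad g_i=1-u_i,\qquad h_i=u_{i-1}-u_i,\qquad
  \eps=1-\theta_1/k.
\]
Then $S_i(\theta_1)=g_i/\eps$.
All $h_i$ are positive~\cite[Lemma~13.2.1]{Godsil}.
Since $\sum_ik_iu_i=0$, we have $u_d<0$.
The standard representation assigns unit vectors $\hat x$ to the
vertices, with $\ip{\hat x}{\hat y}=u_{\partial(x,y)}$.
The triangle inequality gives $g_i\le i^2\eps$.
The three-term recurrence reads
\begin{equation}
\label{eq:rec}
  b_ih_{i+1}-c_ih_i=k\eps u_i\qquad(0\le i\le d),
\end{equation}
where undefined terms are zero.

\begin{lemma}
\label{lem:cos}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $u_i\ge0$, then $h_{i+1}\ge\eps u_i$. Hence $u_i\le u_1^i$ for
all $i$.
\item If $u_{i-1}<0$, then $|u_{i-1}|\le u_1|u_i|$.
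\item The positive terms of $(u_i)$ form a log-concave sequence.
\item Suppose that $\eps\le1/200$ and $b_i\ge\max\{k/5,3c_i/2\}$ for
$0\le i\le e$. Then $u_{e+1}\ge0.9^{e+1}$ and $h_{e+1}\ge0.9^e\eps$.
This holds for the cosine sequence of any eigenvalue $(1-\eps)k$ with
$0<\eps\le1/200$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from~\eqref{eq:rec} by dropping one term on the
left and using $b_i,c_i\le k$.
Put $\rho_i=h_i/u_{i-1}$. While $u_0,\ldots,u_i$ are positive,
\[
  b_i\rho_{i+1}=k\eps+c_i\frac{\rho_i}{1-\rho_i}.
\]
By induction and the monotonicity of $b_i$ and $c_i$, the $\rho_i$ are
nondecreasing. This is (iii).
In (iv), induction gives
$\eps\le\rho_{i+1}\le5\eps+2/27<1/10$ for $i\le e$.
\end{proof}

Hamming and Doob graphs, Johnson graphs, and halved cubes of diameter $D$
have
\[
  b_i=(D-i)(\beta-\alpha i),\qquad c_i=i(1+\alpha(i-1)),
\]
with $\alpha=0,1,2$, respectively.
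Their eigenvalues in decreasing order are $k-\lambda_m$, where
$\lambda_m=m(1+\beta+\alpha(D-m))$.
The identity
$b_i\binom i{l-1}-c_i\binom{i-1}{l-1}
=b_{l-1}\binom i{l-1}-\lambda_l\binom il$
shows that
\begin{equation}
\label{eq:classical}
  u_i(k-\lambda_m)=\sum_{l=0}^i(-1)^l\binom il\Delta_l,\qquad
  \Delta_l=\prod_{j<l}\frac{\lambda_m-\lambda_j}{b_j}.
\end{equation}

A \emph{covering} is a surjective graph homomorphism that is bijective on
each neighborhood.
An induced subgraph is \emph{strongly closed} if, for any two of its
vertices $x,y$, it contains each neighbor $z$ of $y$ with
$\partial(x,z)\le\partial(x,y)$.
Such a subgraph is isometric.
We use the following known results.

\begin{enumerate}[label=(\Alph*)]
\item There are finitely many distance-regular graphs of each valency
$k\ge3$~\cite{BDKM}.
\item The signed graphs with least eigenvalue at least $-2$ are defined
by finitely many forbidden induced subgraphs~\cite{Vijayakumar,JP}.
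\item A connected regular graph with more than $28$ vertices and least
eigenvalue at least $-2$ is a cocktail party graph or a line graph
$L(H)$. Here $H$ is connected, and it is regular or bipartite
semiregular~\cite[Theorem~3.12.2]{BCN}.
\item If $\Gamma$ has an induced quadrangle, then
$c_i-b_i\ge c_{i-1}-b_{i-1}+a_1+2$ for $1\le i\le d$.
If $c_2\ge2$ and $d\ge3$, then $c_3>c_2$.
See~\cite[Theorems~5.2.1 and~5.4.1]{BCN}.
\item If $c_2=2$, $c_3=3$ and $a_2=2a_1$, then $\Gamma$ is covered by a
Hamming or Doob graph with the same $a_1$~\cite{Nomura,KoolenDoob}.
\item A connected graph that is locally $L(K_n)$ is covered by the halved
$n$-cube~\cite{Fawcett}.
Suppose that a connected graph is locally $L(K_{p,q})$, and that vertices
at distance two have at most four common neighbors.
Then it is a Johnson graph, or $p=q$ and it is doubly covered by
$J(2p,p)$~\cite[Theorem~9.1.3]{BCN}.
\item Let $r=\max\{i:(c_i,b_i)=(c_1,b_1)\}$.
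If $m>r$ and $c_{m+r}=1$, then $\Gamma$ has a strongly closed subgraph of
diameter $m$~\cite{Hiraki}.
A nonbipartite strongly closed subgraph of diameter $4>r$ is
distance-regular~\cite{Suzuki}.
\item Koolen and Shpectorov~\cite{KS} classified the distance-regular
graphs whose distance matrix has exactly one positive eigenvalue.
The only one with diameter four and $c_4=1$ is the $9$-gon.
\item Suppose that $c_2=1$, that each vertex lies in $t+1$ maximal
cliques, and that $k\ge(t+1)^2$.
Then a maximal clique at distance $i$ from $x$ meets $\Gamma_i(x)$ in
$\psi_i$ vertices, where $\psi_i$ depends only on $i$;
see~\cite[Proposition~9.8]{VDKT} and~\cite{BHK}.
\end{enumerate}

\begin{lemma}
\label{lem:double}
If $\Gamma$ is doubly covered by a cube, a halved cube, $J(2D,D)$ or a
doubled Odd graph, then $\Gamma\in\F$.
\end{lemma}

\begin{proof}
Let $\pi:\tilde\Gamma\to\Gamma$ be the covering, and let $x^*$ be the
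other vertex in the fiber of $x$.
Let $A$ be the adjacency matrix of $\Gamma$, and let $\tilde v_i$ be the
distance polynomials of $\tilde\Gamma$.
The number of vertices of $\{y,y^*\}$ at distance $i$ from $x$ is the
$(\pi x,\pi y)$-entry of $\tilde v_i(A)$.
It depends only on $\partial(\pi x,\pi y)$.
Taking $y$ adjacent to $x$, we see that all neighbors of $x^*$ have the
same distance from $x$.
Thus $\tilde c_w=k$, where $w$ is the distance from $x$ to $x^*$.
In each of the four families, this forces $x^*$ to be the complement
of $x$.
\end{proof}

\section{Graphs with a small spectral gap}
\label{sec:gap}

This section proves the following auxiliary result.

\begin{proposition}
\label{prop:gap}
There is an absolute constant $\eps_0\in(0,1)$ such that
$\eps\ge\eps_0$ for every distance-regular graph outside $\F$.
\end{proposition}

Suppose not, and fix a sequence of graphs $\Gamma\notin\F$ with
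$\eps\to0$.
In this section, limits and $O$-notation refer to this sequence, and we
pass to subsequences without comment.
We have $k\ge3$ and $1<g_d\le d^2\eps$.
Hence $d\to\infty$, and $k\to\infty$ by (A).

Put $\kappa=a_1+2$.
If $B$ is the adjacency matrix of the local graph at $y$, then the
vectors $\hat z-u_1\hat y$, $z\in\Gamma_1(y)$, have Gram matrix
\begin{equation}
\label{eq:gram}
  g_2I+h_2B+(u_2-u_1^2)J.
\end{equation}

\begin{lemma}
\label{lem:roots}
Suppose that $\kappa=o(k)$. Then $b_i/k\to1$ for each fixed $i$.
Every ball of fixed radius has a map $x\mapsto\bar x$ to a Euclidean
space with $\|\bar x-\bar y\|^2=2\partial(x,y)$. Thus
\begin{equation}
\label{eq:polar}
  \ip{\bar x'-\bar x}{\bar y'-\bar y}
  =\partial(x',y)+\partial(x,y')-\partial(x,y)-\partial(x',y').
\end{equation}
\end{lemma}

\begin{proof}
The largest eigenvalue of~\eqref{eq:gram} is at most
$g_2+a_1h_2\le4\kappa\eps$.
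Let $\partial(x,y)=i$.
Each of the $k-b_i$ neighbors $z$ of $y$ with $\partial(x,z)\le i$
satisfies $\ip{\hat z-u_1\hat y}{\hat x-\hat y}\ge\eps u_i$. Hence
\[
  (k-b_i)\eps^2u_i^2\le4\kappa\eps\cdot2i^2\eps.
\]
Since $u_i\to1$, we obtain $b_i/k\to1$.
Then~\eqref{eq:rec} gives $h_i/\eps\to1$, so $g_i/\eps\to i$.

Orient the edges of a spanning tree of the ball.
Let $G$ be the matrix whose entry for the edges $xx'$ and $yy'$ is the
right-hand side of~\eqref{eq:polar}.
Its diagonal entries are $2$, and all entries lie in $\{0,\pm1,\pm2\}$.
They differ by $o(1)$ from the inner products of the vectors
$(\hat x'-\hat x)/\sqrt\eps$.
There are finitely many such integer matrices of each order.
Hence all principal submatrices of $G$ up to any fixed order are positive
semidefinite.

In particular, an off-diagonal entry $\pm2$ forces two rows to agree up
to sign. After deleting such repetitions, $G-2I$ is the matrix of a
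signed graph. So $G$ is positive semidefinite by (B).
Finally, $G$ represents the form $-\sum f_xf_y\partial(x,y)$ on the
vectors with $\sum f_x=0$. Its nonnegativity gives the required map.
\end{proof}

\begin{lemma}
\label{lem:cover}
If $c_2\ge2$, then $\Gamma$ is covered by a Hamming graph, a Doob graph
or a halved cube with the same $a_1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:gram}, the eigenvalues of the local graphs are at least
$-g_2/h_2\ge-1-1/u_1$. By (B), they are at least $-2$.
So (C) applies to the components of the local graphs.
For a component $L(H)$, let $p\le q$ be the degrees of $H$, so that
$p+q=\kappa$.
Suppose that $p\ge2$ and that $H$ has no $4$-cycle.
The paths of length two from a vertex of degree $q$ then have distinct
ends, each of degree $q$.
Hence $k\ge q^2(p-1)/2\ge pq^2/4$, and
\begin{equation}
\label{eq:pq}
  pq\le(4k)^{2/3}.
\end{equation}

If $\Gamma$ had no induced quadrangle, each local graph would have
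diameter two and would be such a graph $L(H)$.
Then $k\le2pq$, contrary to~\eqref{eq:pq}.
Thus (D) applies.
Put $\kappa_i=(c_i-b_i)-(c_{i-1}-b_{i-1})$.
Then $\kappa_i\ge\kappa_1=\kappa$, so $d\kappa\le2k$, and
Lemma~\ref{lem:roots} applies.

Put $N_x=\sum_{z\sim x}(\bar z-\bar x)$.
By~\eqref{eq:polar},
$\ip{N_x}{\bar v-\bar x}=\kappa_1+\cdots+\kappa_i$ for
$v\in\Gamma_i(x)$.
For $y\sim x$, this gives $\|N_x\|^2=k\kappa$ and
$\ip{N_x}{N_y}=b_1\kappa_2-\kappa$. Therefore
\[
  \|N_x-N_y-\kappa(\bar y-\bar x)\|^2=2b_1(\kappa-\kappa_2).
\]
We conclude that
\begin{equation}
\label{eq:N}
  \kappa_2=\kappa,\qquad N_y=N_x-\kappa(\bar y-\bar x).
\end{equation}

\emph{Suppose first that $c_2=2$.}
Then~\eqref{eq:N} gives $a_2=2a_1$, and the local graphs have no induced
quadrangle.
Let $M$ be the maximum of $(\eta+2)(a_1-\eta)$ over their eigenvalues
$\eta$. We claim that $M=o(k)$.
A component with at most $28$ vertices contributes $O(1)$.
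For a component $L(H)$, the number $\tau=\eta+2$ is zero or a signless
Laplacian eigenvalue of $H$.
Hence $(\tau-p)(\tau-q)\ge0$, that is, $\tau(\kappa-\tau)\le pq$.
Now use~\eqref{eq:pq} if $p\ge2$, and $pq<\kappa$ if $p=1$.

Fix $x$ and $y\in\Gamma_2(x)$.
On the local graph at $y$, put
$f(z)=\ip{\bar z-\bar y}{\bar x-\bar y}=3-\partial(x,z)$.
The vectors $\bar z-\bar y$ have Gram matrix $B+2I$, so
$f^T(a_1I-B)f\le4M$.
Thus at most $4M$ edges of this local graph join $\Gamma_2(x)$ to
$\Gamma_3(x)$.
Sum over $y$ and use $k_2b_2=k_3c_3$.
For some $z\in\Gamma_3(x)$, the graph on
$Y=\Gamma_2(x)\cap\Gamma_1(z)$ has average valency at most
$4M/b_2=o(1)$.
The vector $\sum_{y\in Y}(\bar y-\bar z)$ has squared norm
$(2+o(1))c_3$ and inner product $2c_3$ with $\bar x-\bar z$.
The Cauchy--Schwarz inequality gives $c_3\le3$.
So $c_3=3$ by (D), and (E) applies.

\emph{Suppose now that $c_2\ge3$.}
Fix $x$ and take $\bar x=0$.
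If $y,z\in\Gamma_1(x)$ are nonadjacent, a common neighbor
$v\in\Gamma_2(x)$ satisfies $\bar v=\bar y+\bar z$ by~\eqref{eq:polar}.
Hence $y$ and $z$ have $c_2-2$ or $c_2-1$ common neighbors in
$\Gamma_1(x)$, according as $v$ exists or not.
The local graph is therefore connected.
Since $\kappa=o(k)$, it is a line graph $L(H)$, and
\begin{equation}
\label{eq:join}
  \text{any two disjoint edges of $H$ are joined by $c_2-2$ or $c_2-1$
  edges.}
\end{equation}
If $H$ is bipartite, then~\eqref{eq:join} makes the neighborhoods in one
color class nested. Thus $H=K_{p,q}$ and $c_2\le4$.

Assume that $H$ is not bipartite. We show that it is complete.
It is $p$-regular on $n$ vertices, and $n>p\to\infty$ because
$k\le2p^2$.
Identify the span of the $\bar y$, $y\sim x$, with $\R^n$, so that the
edge $ab$ corresponds to $e_a+e_b$.
Let $v\in\Gamma_2(x)$, and let $\xi$ be the projection of $\bar v$ to
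$\R^n$.
Then $\xi_a+\xi_b$ is an integer for every edge $ab$.
So the $\xi_a$ are all integers or all half an odd integer.
Also $\sum\xi_a^2\le4$, and $\sum\xi_a=4$ because
$\ip{N_x}{\bar v}=4p$.
Thus $\bar v=\xi$ is the characteristic vector of a $4$-set.
Call these $4$-sets \emph{admissible}.

Each admissible set spans exactly $c_2$ edges.
Conversely, two disjoint edges joined by $c_2-2$ edges form an admissible
set.
Let $y$ be the edge $ab$, and let $c\notin\{a,b\}$.
The $c$-coordinate of $N_y$ counts the neighbors of $y$ whose sets
contain $c$, and it equals $p$ by~\eqref{eq:N}.
Hence a triple spanning $m\ge1$ edges lies in exactly $p+1-m$ admissible
sets.

Let $c_2\ge4$.
A triple spanning only the edge $ab$ would give $p$ common neighbors of
$a$ and $b$, which is impossible.
So $H$ is complete multipartite and has a triangle.
An admissible set containing the triangle shows that $c_2\ge5$.
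By~\eqref{eq:join}, $H$ has no induced $4$-cycle.
Being regular, it is complete, and $c_2=6$.

Let $c_2=3$.
A triangle $abc$ would lie in an admissible set whose fourth vertex has
no neighbor in the triangle.
By~\eqref{eq:join}, a neighbor $b'$ of that vertex is adjacent to two of
$a,b,c$, say $a$ and $b$.
Then $ac$ and $bb'$ violate~\eqref{eq:join}.
So $H$ has no triangle.
For a path $a,b,c$, each vertex adjacent to exactly one of $a$ and $c$
completes an admissible set.
There are at most $p-1$ such vertices, so $a$ and $c$ have more than
$p/2$ common neighbors.
By~\eqref{eq:join}, a shortest odd cycle of $H$ is a pentagon.
A vertex of this pentagon shares more than half of its neighbors with
each end of the opposite edge.
This gives a triangle, a contradiction.

Thus (F) applies to $\Gamma$.
The Johnson case is excluded by $\Gamma\notin\F$ and
Lemma~\ref{lem:double}.
\end{proof}

\begin{lemma}
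\label{lem:c2}
We have $c_2=1$.
\end{lemma}

\begin{proof}
Otherwise, let $\pi:\tilde\Gamma\to\Gamma$ be the covering from
Lemma~\ref{lem:cover}.
We mark the data of $\tilde\Gamma$ with a tilde and call its diameter
$D$. Since $D\ge d\to\infty$, we have $\tilde b_i\ge k/5$ for $i\le D/2$.
The number $\theta_1=(1-\eps)k$ is an eigenvalue of $\tilde\Gamma$.
Its cosine sequence $\tilde u_i$ is given by~\eqref{eq:classical}, so
\[
  0\le\sum_{i=0}^l(-1)^i\binom li\tilde u_i=\Delta_l\le(5\eps)^l
  \qquad(l\le D/2+1).
\]

The map $\pi$ is not injective, because $\Gamma\notin\F$.
Let $w$ be the least distance between two vertices of a fiber.
Since $\tilde a_1=a_1$, we have $w\ge4$.
Put $e=\lfloor w/2\rfloor$, so that $2\le e\le D/2$.
Then $\pi$ preserves all distances up to $e$.
The function $y\mapsto\ip{\widehat{\pi x}}{\widehat{\pi y}}$ is a
$\theta_1$-eigenvector of $\tilde\Gamma$.
Averaging it over the layers about $x$ gives $\tilde u_i=u_i$ for
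$i\le e$.

Choose $x,z$ with $\tilde\partial(x,z)=e+1$ and
$\partial(\pi x,\pi z)\le e$.
There are a vertex $v$ and isometric cubes $Q,Q'$ in $\tilde\Gamma$ with
the following properties.
The vertices $x,v$ are opposite in $Q$, and $v,z$ are opposite in $Q'$.
The dimensions satisfy $l+l'=e+1$ and $|l-l'|\le1$.
The vertex $v$ lies on a geodesic from any vertex of $Q$ to any vertex of
$Q'$.
To obtain them, divide the steps from $x$ to $z$ into two groups.
If two steps lie in the same Shrikhande factor, put one in each group.

Put $V=\sum_{y\in Q}(-1)^{\tilde\partial(v,y)}\widehat{\pi y}$, and define
$V'$ from $Q'$ in the same way.
Only the pair $x,z$ has distance greater than $e$. Hence
\[
  \|V\|^2=2^l\Delta_l,\qquad \|V'\|^2=2^{l'}\Delta_{l'},\qquad
  \ip{V}{V'}=\Delta_{e+1}\pm
  \bigl(\ip{\widehat{\pi x}}{\widehat{\pi z}}-\tilde u_{e+1}\bigr).
\]
Since $\ip{\widehat{\pi x}}{\widehat{\pi z}}\ge u_e=\tilde u_e$, we obtain
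\[
  \tilde u_e-\tilde u_{e+1}\le\Delta_{e+1}+\|V\|\|V'\|
  \le2(10\eps)^{(e+1)/2}<0.9^e\eps.
\]
The last inequality holds for small $\eps$, uniformly in $e\ge2$.
By Lemma~\ref{lem:cos}(iv), it follows that
$\tilde b_e<3\tilde c_e/2$.

As $e\le D/2$, either $\tilde\Gamma$ is the $n$-cube and $e>2n/5$, or it
is the halved $n$-cube and $e>n/5$.
In both cases, two words in a fiber differ in more than $4n/5$ places.
The Hamming distances among three binary words have sum at most $2n$.
So the fibers have size two, and Lemma~\ref{lem:double} gives
$\Gamma\in\F$, a contradiction.
\end{proof}

Each edge now lies in a unique maximal clique, which we call a
\emph{line}.
A line has $s+1$ vertices, where $s=a_1+1$, and each vertex is on $t+1$
lines. Thus $b_1=st\ge k/2$.
A walk is \emph{reduced} if consecutive edges lie on different lines.
Put $r=\max\{i:b_i=st\}$.

Let $y\in\Gamma_i(x)$ with $1\le i\le r$.
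All neighbors of $y$ outside $\Gamma_{i+1}(x)$ lie on one line.
Hence reduced walks of length at most $r+1$ are geodesics.
Also $c_i=1$, since two collinear neighbors of $y$ in $\Gamma_{i-1}(x)$
would violate the same property at distance $i-1$.
So $r$ is the number in (G).

\begin{lemma}
\label{lem:head}
We have $r\le2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cos} gives $u_{r+1}\ge0.9^{r+1}$.
Hence $d\ge r+2$ and $h_{r+2}\ge0.9^{r+1}\eps$.
Put $l=\lfloor(r-1)/2\rfloor$.
Fix a geodesic of length $r+1-l$ from $x$ to $z$.
It has $(st)^l$ reduced extensions $P$ of length $r+1$.
Since $0<b_{r+1}<st$, each $P$ has reduced extensions by vertices $y'$
and $y''$ with $\partial(x,y')=r+2>\partial(x,y'')$.
Put $w_P=\hat y''-\hat y'$. Then
\[
  \|w_P\|^2\le8\eps,\qquad \ip{w_P}{\hat x-\hat z}\ge h_{r+2}.
\]
The new vertices for two different extensions are joined by walks through
the branching vertex.
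Omit that vertex if both branches leave it along one line.
The four resulting walks are reduced and have the same length, which is
at most $2l+2\le r+1$.
Hence the $w_P$ are pairwise orthogonal.
Bessel's inequality gives $(st)^l\,0.81^{r+1}\le16(r+1)^2$.
Since $st\to\infty$, we must have $l=0$.
\end{proof}

We may assume that either $t$ is constant or $t\to\infty$.
In the first case (I) applies, and in the second case
Lemma~\ref{lem:roots} applies.

\begin{lemma}
\label{lem:nu}
There is a least $\nu$ with $c_\nu\ge2$, and $3\le\nu\le6$.
The number $\gamma=a_{\nu-1}-a_1$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $c_6=1$.
If $t$ is constant, then $\psi_{r+1}=1$, and so $b_{r+1}=st$, a
contradiction.
Let $t\to\infty$.
We have $a_{r+1}>a_1$, so (G) gives a strongly closed distance-regular
subgraph of diameter four.
By Lemma~\ref{lem:roots}, its distance matrix has exactly one positive
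eigenvalue.
It is a $9$-gon by (H), contrary to $a_{r+1}>0$.
Thus $\nu\le6$.

Let $\partial(x,y)=i<\nu$.
Only $O(1)$ lines through $y$ contain a neighbor $z$ of $y$ with
$\partial(x,z)\le i$.
This is clear if $t$ is constant.
Otherwise, choose one such $z$ on each of these lines.
The vectors $\bar z-\bar y$ are orthogonal and have inner product at
least one with $\bar x-\bar y$. So there are at most $4i$ of them.

It remains to show that a line $L$ at distance $i<\nu$ from $x$ has
$O(1)$ vertices in $\Gamma_i(x)$.
For $i=1$, it has one. We use induction for $i\ge2$.
For $y\in L\cap\Gamma_i(x)$, let $x_y$ be the neighbor of $x$ on the
geodesic to $y$.
All $x_y$ are within distance $i$ of one fixed vertex of
$L\cap\Gamma_i(x)$, so they lie on $O(1)$ lines through $x$.
Suppose that $x_y\sim x_{y'}$.
Then $\partial(x_y,y')=i$, and there are two geodesics from $x_y$ to
$y'$, one through $y$ and one through $x_{y'}$.
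This contradicts $c_i=1$.
So there are $O(1)$ vertices $x_y$, and the induction hypothesis applies
to each of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
A \emph{frame} is an ordered pair of distinct geodesics $P,P'$ of length
$\nu$ with the same initial vertex $x$ and the same final vertex $y$.
Let $x'$ be the neighbor of $x$ on $P$, and let $y'$ be the neighbor of
$y$ on $P'$.
These four vertices determine the frame, and
$\partial(x',y')\in\{\nu-1,\nu\}$.
Call the frame \emph{skew} if $\partial(x',y')=\nu-1$.

The geodesics $P$ and $P'$ begin on the same line exactly when the frame
is skew and $x$ lies on the first line of the geodesic from $x'$ to $y'$.
A similar statement holds at $y$.
The two events cannot both occur, since then
$\partial(x,y)\le\nu-1$.
Given $x',y'$ at distance $\nu-1$, there are at most $a_1$ choices of $x$
on that first line and at most $\gamma$ choices off it.
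Put $T=|X|k_{\nu-1}$.
Then there are at most $T\gamma(\gamma+2a_1)$ skew frames.
In at most $T\gamma^2$ of them, $P$ and $P'$ share neither their first
nor their last line.
The number of directed geodesics of length $\nu$ is
$Tb_{\nu-1}=T(st-\gamma)$.

\emph{Suppose that $t$ is constant.}
Each $P$ has a partner $P'$ that shares neither its first nor its last
line.
If $\psi_{\nu-1}=1$, any other geodesic with the same ends will do.
Otherwise, pass from $P$ to another such geodesic with the same last
line, and from that one to another with the same first line.
Since $st-\gamma>\gamma^2$, some frame is not skew. For this frame,
\[
  2h_\nu=\ip{\hat x-\hat x'}{\hat y'-\hat y}\le2\eps.
\]
But~\eqref{eq:rec} gives $h_\nu\ge(1+1/t)u_{\nu-1}\eps>\eps$, a
contradiction.

\emph{Suppose that $t\to\infty$.}
Put $R_x=\{\bar z-\bar x:z\sim x\}$.
For bounded $i$, let $\delta_i$ be the average of $|R_x\setminus R_y|/k$
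over the pairs at distance $i$.
By~\eqref{eq:polar}, this does not depend on the choice of balls or maps.
Averaging over triples gives $\delta_h\le\delta_i+\delta_j$ whenever
$p_{ij}^h>0$.
Since $\Gamma$ has no induced quadrangle, $\delta_1=1$.

In a frame that is not skew, \eqref{eq:polar} gives
$\bar x-\bar x'=\bar y'-\bar y$.
Only $o(Tk)$ frames are skew, so $\delta_{\nu-1}\to0$.
Since $b_{\nu-2}>a_1+1$, we have $p_{\nu-1,\nu-1}^2>0$.
It follows that
\[
  \delta_2\to0,\qquad\delta_4\to0,\qquad\delta_3\to1.
\]
Hence $p_{22}^1=p_{22}^3=p_{44}^1=0$.
This gives $a_2=a_4=0$, and $a_1=0$ because $a_1\le a_2$.
It also gives $a_3=0$, since a $7$-cycle would now force $p_{22}^3>0$.
Moreover, $\delta_2<1$ and~\eqref{eq:polar} give $c_3\ge2$.

Let $i\in\{3,4\}$, and take $x\sim x'$ with $\partial(x,y)=i$ and
$\partial(x',y)=i-1$.
Exactly $c_i-c_{i-1}$ neighbors $y'$ of $y$ satisfy $\partial(x,y')=i-1$
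and $\partial(x',y')=i$.
Each has $\bar y'-\bar y=\bar x-\bar x'$.
Thus $c_3=2$.
Also $c_4=2$, since otherwise $\delta_3\le1-b_3/k\to0$.

It remains to recognize $\Gamma$; compare~\cite{KoolenSub}.
Fix a vertex $v$.
The case $i=3$ shows that $R'=R_y\setminus\{\bar v-\bar y\}$ is the same
set for all $y\sim v$.
So $\Gamma_2(v)$ is represented by $\bar v+R_v+R'$, and the $2k-1$
vectors in $R_v\cup R'$ are orthogonal.
Hence the distance-two graph of $\Gamma$ is locally $L(K_{k-1,k})$.
Also $p_{22}^4=c_3c_4=4$.
By (F), its components are copies of $J(2k-1,k)$.
The neighborhoods in $\Gamma$ are their maximal cliques of size $k$, and
these correspond to the $(k-1)$-sets.
Therefore $\Gamma$ or its bipartite double is a doubled Odd graph.
By Lemma~\ref{lem:double}, $\Gamma\in\F$.
This contradiction completes the proof.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proof}

A critical distance maximizes $i^2/g_i$.
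If $2i\le d$, the spherical triangle inequality gives
$g_{2i}\le2g_i(1+u_i)<4g_i$.
So every critical distance exceeds $d/2$; compare
\cite[Corollary~2.2]{CGIK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Gamma\in\F$, equations~\eqref{eq:rec} and~\eqref{eq:classical} give
the following values.
\[
\begin{array}{l|l}
  \Gamma&S_i(\theta_1)\\ \hline
  n\text{-gon}&\sin^2(\pi i/n)/\sin^2(\pi/n)\\
  \text{Hamming, Doob, Johnson, halved cube}&i\\
  \text{their quotients in $\F$ (cover of diameter $D$)}&i(D-i)/(D-1)\\
  \text{doubled Odd graph}&(di-\chi_i)/(d-1)\\
  \text{Odd graph, }n=2d+1&((2d-1)i(n-i)-\eta_i)/(4d(d-1))
\end{array}
\]
Here $(\chi_i,\eta_i)=(0,i)$ for even $i$, and
$(\chi_i,\eta_i)=(1,n-i)$ for odd $i$.
In the first three rows, $S_i(\theta_1)/i^2$ is strictly decreasing.
In the fourth row, $(di-1)/i^2$ is strictly decreasing and $d$ is odd.
In the last row, for $i<d$,
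\[
  4d(d-1)\left(\frac{S_i(\theta_1)}{i^2}-\frac{S_d(\theta_1)}{d^2}\right)
  \ge\frac{(2d-1)n}{id}-\frac{\eta_i}{i^2}>0.
\]
This proves (i).

Let $\Gamma\notin\F$.
Proposition~\ref{prop:gap} gives $u_1\le1-\eps_0$, and hence
$S_h(\theta_j)\le2/\eps_0$.
For bounded $d$, the other assertions hold after enlarging $C$.
So we assume that $d$ is large, and in particular that
$u_1^{d/2}\le1/(2d)$.

If $\ell<d$, Lemma~\ref{lem:cos}(ii) gives
$1/d<|u_{\ell+1}|\le(1-\eps_0)^{d-\ell-1}$.
Thus $d-\ell\le1+\eps_0^{-1}\log d$, and $\ell>d/2$.

Let $d/2<h<\ell$.
Then $g_h\ge1-1/(2d)$ by Lemma~\ref{lem:cos}(i), and $g_{h+1}\le1+1/d$.
Hence
\[
  \left(1+\frac1h\right)^2g_h
  >\left(1+\frac2d\right)\left(1-\frac1{2d}\right)\ge g_{h+1},
\]
so $h$ is not critical.
Therefore $i=\ell+m$ with $0\le m<d/2$.
Comparing $i$ with $\ell$, we obtain
\begin{equation}
\label{eq:gi}
  g_i\le\frac{i^2}{\ell^2}g_\ell
  \le\left(1+\frac{2m}d\right)^2\left(1+\frac1d\right)
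  \le1+\frac{6m+4}d.
\end{equation}
If $m\ge1$, Lemma~\ref{lem:cos}(ii) gives
$g_i>1+(1-\eps_0)^{1-m}/d$.
So $(1-\eps_0)^{1-m}<6m+4$, and $m$ is bounded by an absolute constant.
\end{proof}

The proof of Theorem~\ref{thm:small} does not use Section~\ref{sec:gap}.
It rests on the following inequality.

\begin{lemma}
\label{lem:four}
Let $1\le a<i$ and $i+a\le d$. Then
\[
  1+u_{i+a}\ge\frac{(u_a+u_i)^2}{1+u_{i-a}}.
\]
If $p_{i+a,a}^i\ge2$, one may add $\eps/4$ to the right-hand side.
\end{lemma}

\begin{proof}
Take a geodesic $x_0,\ldots,x_i$ and vertices
$z,z'\in\Gamma_{i+a}(x_0)\cap\Gamma_a(x_i)$, distinct if possible.
Both have distance $i$ from $x_a$.
The vector $\hat x_0+(\hat z+\hat z')/2$ has squared norm
$2+2u_{i+a}-g_{\partial(z,z')}/2$.
Its inner product with $\hat x_a+\hat x_i$ is $2(u_a+u_i)$.
Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
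We must exclude $(d,i)=(3,2),(5,3),(6,4)$.
Suppose that $i$ is critical, and put $v=u_i$.
Then $g_d\ge(d/i)^2g_i$, so
\begin{equation}
\label{eq:upper}
  1+u_d\le2-(d/i)^2(1-v),\qquad 0\le1+u_d<1.
\end{equation}
In particular, $v>0$.

Let $(d,i)=(5,3)$, and write $v=\rho^3$.
Lemma~\ref{lem:cos} gives $u_2\ge\sqrt{u_1v}$ and $u_1\ge\rho$.
By Lemma~\ref{lem:four},
\[
  1+u_5\ge\frac{v(\sqrt{u_1}+\sqrt v)^2}{1+u_1}\ge\rho^4+\rho^5,
\]
since the middle expression increases with $u_1$.
Thus $\rho<0.86$.
The function $\rho^4+\rho^5-(25\rho^3-7)/9$ decreases on $[0,0.86]$ and
is positive at $0.86$.
This contradicts~\eqref{eq:upper}.

In the other two cases, put $a=d/3$ and $y=u_a$.
The first bound in~\eqref{eq:upper} is $(9v-1)/4$.
Lemma~\ref{lem:cos}(iii) gives $y\ge\sqrt v$ and $u_1^2\le y^3/v$.
By Lemma~\ref{lem:four},
\[
  \frac{9v-1}4\ge1+u_d\ge\frac{(y+v)^2}{1+y}\ge v+v^{3/2}.
\]
The outer inequality is $(1-\sqrt v)(4v-\sqrt v-1)\ge0$.
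Hence $v\ge(9+\sqrt{17})/32>0.41$, and $u_d>-0.33$.
If $d=6$, then $u_1\ge v^{1/4}>0.8$, and Lemma~\ref{lem:four} also gives
\[
  1+u_5\ge\frac{(u_1+0.41)^2}{1+u_1^3}>0.95.
\]
Indeed, $(u+0.41)^2-0.95(1+u^3)$ is concave on $[0.8,1]$ and positive at
both ends.

Suppose that $p_{da}^i=b_i\cdots b_{d-1}/(c_1\cdots c_a)$ equals one.
Then $b_{d-h}=c_h$ for $1\le h\le a$, and so $k_h\le k_i$ for $h>i$.
Now $\sum_hk_hu_h=0$ gives $v<0.33+0.05$, a contradiction.
Hence the second part of Lemma~\ref{lem:four} applies, and
\[
  1+u_d\ge\frac{(y+v)^2}{1+y}+\frac{1-\sqrt{y^3/v}}4.
\]
For $\sqrt v\le y\le1$, the derivative of the right-hand side in $y$ is
\[
  1-\left(\frac{1-v}{1+y}\right)^2-\frac38\sqrt{\frac yv}>0.87-0.59>0.
\]
Therefore $1+u_d\ge\Phi(v)$, where $\Phi(v)=v+v^{3/2}+(1-v^{1/4})/4$.
We have $\Phi(5/9)>1.003$.
On $[5/9,1]$, the function $\Phi$ increases.
On $[0.41,5/9]$, the function $\Phi(v)-(9v-1)/4$ decreases, so it is
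positive.
Both cases contradict~\eqref{eq:upper}.
\end{proof}

\section{Least Euclidean distortion}

We now combine Theorem~\ref{thm:main} with Kurihara's
formula~\eqref{eq:K}.

\begin{proof}[Proof of Corollary~\ref{cor:value}]
For $\Gamma\in\F$, we have $c_2(\Gamma)^2=d^2/S_d(\theta_1)$, and we use
the table in Section~\ref{sec:proof}.
The first row gives $c_2(\Gamma)<(\pi d/n)/\sin(\pi d/n)\le\pi/2$.
The second row gives $c_2(\Gamma)^2=d$, the third gives $2d-1$ or
$2d^2/(d+1)$, and the fourth gives $d^2/(d+1)$.
In the last row, $d/2\le S_d(\theta_1)\le d$.

Let $\Gamma\notin\F$. Then $\eps_0\le\eps\le1$, and we may assume that
$d$ is large.
A critical distance satisfies $i=\ell+O(1)$.
By Lemma~\ref{lem:cos}(i) and~\eqref{eq:gi}, we have $g_i=1+O(1/d)$.
Hence $c_2(\Gamma)=i\sqrt{\eps/g_i}=(\ell+O(1))\sqrt\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
We may assume that $\Gamma\notin\F$.
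Every critical distance is then at least $\ell$.
This settles the hypotheses on $u_{d-1}$ and $u_d$.
If $\theta_1\le k/d$, then $u_{d-1}\ge-u_1\ge-1/d$ by
Lemma~\ref{lem:cos}(ii).

For the hypothesis on $k_d$, evaluate $A_d^2=\sum_hp_{dd}^hA_h$ at
$\theta_1$, where the $A_h$ are the distance matrices.
Since $p_{dh}^d\le k^h$, every $m\ge1$ satisfies
\[
  u_d^2=\frac1{k_d}\sum_hp_{dh}^du_h\le\frac{k^m}{k_d}+u_1^m.
\]
Take $m=\lceil\eps_0^{-1}\log(2d^2)\rceil$.
If $C'$ is large and $k_d\ge k^{C'\log d}$, both terms on the right are
at most $1/(2d^2)$.
Thus $u_d\ge-1/d$.
\end{proof}

\begin{remark}
\label{rem:limit}
The cosine conditions in Corollary~\ref{cor:exact} are necessary up to a
constant factor.
Indeed, \eqref{eq:gi} shows that $u_i\ge-O(1/d)$ at every critical
distance of a graph outside $\F$.
An antipodal double cover has $u_{d-1}=-\theta_1/k$.
So the full conjecture would imply that $\theta_1=O(k/d)$ for all such
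covers outside $\F$.
We have not proved this bound.
Applied to bipartite doubles, it would exclude Moore graphs with large
diameter $e$ and valency $3\le k\le ce^2$, for some $c>0$.
The classical proofs that these graphs do not exist use the integrality
of eigenvalue multiplicities~\cite{BI,Damerell}.
\end{remark}

\end{document}
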